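\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ent}{ent}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\vol}{\mathrm{vol}_n}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\widehat D}
\newcommand{\dint}{\,\mathrm d}

\begin{document}

\title[The isotropic constant of random polytopes]{The asymptotic value of the isotropic constant of random polytopes}
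\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the symmetric convex hull of $N\ge n$ independent random points in $\R^n$, distributed according to the cone measure of a centred convex body or according to a centred log-concave measure. Its isotropic constant is determined up to $o(1)$, with overwhelming probability and for every $N$. If $N=e^{o(n)}$, the value does not depend on the distribution. It is an explicit function of $N/n$ that decreases from $1/(\sqrt2\,e)$ to $1/\sqrt{2\pi e}$. For points on an $\ell_p$-sphere we also compute the limit when $N$ is exponentially large, and in this range it depends on $p$. The proofs combine a stability theorem for isotropic constants with a cavity argument and an analysis of the Cram\'er transform.
\end{abstract}
\maketitle

\section{Introduction}

Random polytopes were long regarded as possible counterexamples to the hyperplane conjecture, which asserts that the isotropic constants $L_K$ of all convex bodies are bounded by an absolute constant. Klartag and Kozma \cite{KK} ruled out Gaussian polytopes. Their method was extended to points on the Euclidean sphere by Alonso-Guti\'errez \cite{A}, and to points in an unconditional body by Dafnis, Giannopoulos and Gu\'edon \cite{DGG}. H\"orrmann, Prochno and Th\"ale \cite{HPT} studied the symmetric convex hull $K_N$ of $n+1\le N\le e^{\sqrt n}$ points drawn from the cone measure of an $\ell_p$-ball, $1\le p<\infty$. They proved that $L_{K_N}$ is bounded by an absolute constant with probability at least $1-e^{-c_1\sqrt N}-2e^{-c_2n\log(2N/n)}$. Cone measures of other bodies were treated by Prochno, Th\"ale and Turchi \cite{PTT}.

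Boundedness is now known for all convex bodies, by the theorem of Klartag and Lehec \cite{KL}. The sharp general bound, which is attained by the simplex and is less than $1/e$, has been announced in \cite{OAI}, and Kipp and Milman \cite{KM} give smaller explicit bounds for symmetric bodies. Because of the cube, no such bound can be lower than $1/\sqrt{12}=0.2886\ldots$ For random polytopes the remaining question is therefore the value of $L_{K_N}$. The closest earlier result that we know is due to Kur and Pathak \cite[Theorem 4]{KP}. They show that for Gaussian points $L_{K_N}$ equals the isotropic constant of the Euclidean ball up to a factor $1+O(\log^{-2}(N/n))$.

The purpose of this paper is to find the asymptotic value of $L_{K_N}$ for all $N\ge n$, for the cone measure of every centred convex body and for every centred log-concave measure. In particular, the optimal constant in the theorem of \cite{HPT} is, in high dimensions, $1/(\sqrt2\,e)=0.2601\ldots$ Our main tools are

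\renewcommand\labelitemi{\tiny$\bullet$}
\begin{itemize}
\item a stability theorem, by which nested symmetric bodies of almost the same volume radius have almost the same isotropic constant; it rests on Letwin's variance bound for quadratic forms \cite{Let};
\item the cavity method from the theory of spin glasses (see \cite{Tal}), combined with Stein's method, when $N$ is proportional to $n$;
\item a comparison of $K_N$ with a level set of the Cram\'er transform when $N/n$ is large, an idea that goes back to Dyer, F\"uredi and McDiarmid \cite{DFM}.
\end{itemize}

The results are stated in Section \ref{sec:results}, and Section \ref{sec:prelim} contains background material. The general theorems are proved in Section \ref{sec:proof}. The computation for $\ell_p$-spheres is carried out in Section \ref{sec:lp}.

\section{Presentation of the results}\label{sec:results}

The isotropic constant of a convex body $K\subset\R^n$ is
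\[
L_K=\frac{(\det\Cov(K))^{1/(2n)}}{\vol(K)^{1/n}},
\]
where $\Cov(K)$ is the covariance matrix of the uniform distribution on $K$. It is affinely invariant. As $n\to\infty$, its smallest value, that of the Euclidean ball $\B_2^n$, tends to $1/\sqrt{2\pi e}=0.2419\ldots$

Let $\mu$ be a centred probability measure on $\R^n$ with a log-concave density, let $N\ge n$, and put
\[
K_N=\conv\{\pm X_1,\dots,\pm X_N\},\qquad q=\log(2N/n).
\]
The points $X_i$ are independent and follow one of two models.
\begin{itemize}
\item[(a)] The $X_i$ have law $\mu$.
\item[(b)] The measure $\mu$ is uniform on a convex body $K$, and the $X_i$ are distributed according to the cone measure $\bM_K$. This is the image of $\mu$ under the radial projection onto the boundary of $K$.
\end{itemize}
Model (b) with the $\ell_p$-ball $K=\B_p^n$ is the one of \cite{HPT}.

Two deterministic objects enter the result. The first is a universal function. For $\alpha>1$, define $s>0$ and $R$ by
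\begin{equation}\label{eq:s}
\alpha=1+se^{s^2/2}\int_0^se^{-t^2/2}\dint t,\qquad R=\bE\max\{1,|g|/s\},
\end{equation}
where $g$ is a standard Gaussian variable, and set
\begin{equation}\label{eq:L}
\cL(\alpha)=\frac1{e\sqrt{2\pi}}\sqrt{1+\frac2{s^2}}\,\Big(\frac{\alpha}{\alpha-1}\Big)^{(\alpha-1)/2}R^{-\alpha},\qquad \cL(1)=\frac1{\sqrt2\,e}.
\end{equation}
By Lemma \ref{lem:L} below, $\cL$ is continuous and strictly decreasing on $[1,\infty)$, with limit $1/\sqrt{2\pi e}$. The second object is built from the logarithmic Laplace transform of $\mu$ and its Legendre transform, the Cram\'er transform,
\[
\Lambda(\xi)=\log\int e^{\langle\xi,x\rangle}\dint\mu(x),\qquad\Lambda^*(x)=\sup_\xi\big(\langle\xi,x\rangle-\Lambda(\xi)\big).
\]
For $t>0$ we put $D_t=\{\Lambda^*\le t\}$ and $\hD_t=\conv(D_t\cup-D_t)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c>0$ and $n_0$, depending only on $\eps$, such that in both models, for every $\mu$ and all $N\ge n\ge n_0$,
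\[
\bP\Big(\big|L_{K_N}-\sqrt{2\pi e}\;\cL(N/n)\,L_{\hD_q}\big|\le\eps\Big)\ge1-e^{-cn\log(2N/n)}.
\]
\end{theorem}

Below the exponential scale the dependence on $\mu$ disappears.

\begin{theorem}\label{thm:univ}
For every $\eps>0$ there are $c>0$ and $n_0$, depending only on $\eps$, such that in both models, for every $\mu$ and $n_0\le n\le N\le e^{cn}$,
\[
\bP\Big(\big|L_{K_N}-\cL(N/n)\big|\le\eps\Big)\ge1-e^{-cn\log(2N/n)}.
\]
In particular, $L_{K_N}\le1/(\sqrt2\,e)+\eps$ with this probability. The case $N=n+1$ shows that the constant $1/(\sqrt2\,e)$ is optimal.
\end{theorem}

For $\ell_p$-spheres the remaining range can be made explicit as well. Fix $1\le p\le\infty$ and let $f(t)=e^{-|t|^p}/(2\Gamma(1+1/p))$. For $p=\infty$ we read $1/p=0$, and $f$ is the uniform density on $[-1,1]$. Let $I$ be the Cram\'er transform of $f$. For $\beta>0$ let $Y_\beta$ have density proportional to $e^{-\beta I}$, and let $Y_0$ have density $f$. Writing $\ent$ for the differential entropy, we define
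\[
\gamma_p(\beta)=\bE I(Y_\beta)+\frac1p\log\Big(1+\frac1\beta\Big)-\frac1{p\beta},\qquad
\lambda_p(\beta)=e^{-\ent(Y_\beta)}\sqrt{\bE Y_\beta^2}.
\]

\begin{theorem}\label{thm:lp}
Let $1\le p\le\infty$ be fixed, let the $X_i$ have law $\bM_{\B_p^n}$, and suppose that $\frac1n\log N\to\gamma\in(0,\infty]$ as $n\to\infty$. If $\gamma=\gamma_p(\beta)$ for some $\beta>0$, then $L_{K_N}\to\lambda_p(\beta)$ in probability. Otherwise $L_{K_N}\to\lambda_p(0)$ in probability.
\end{theorem}

\begin{remark}
If $p\ne2$, none of the $Y_\beta$ is Gaussian, so $\lambda_p(\beta)>1/\sqrt{2\pi e}$ for all $\beta\ge0$. Hence the range in Theorem \ref{thm:univ} cannot be enlarged to $N\le e^{\gamma n}$ with any $\gamma>0$ independent of $\eps$. We make no attempt to quantify the dependence of $c$ and $n_0$ on $\eps$.
\end{remark}

\section{Some preliminaries}\label{sec:prelim}

\subsection{General notation}
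We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_K$, $h_K$, $K^\circ$ for the gauge, the support function and the polar of $K$. The letters $c,C$ denote positive constants that may change from line to line. Log-concave measures are always assumed to have densities. Such a measure is isotropic if it is centred and has identity covariance. All our statements are invariant under invertible linear maps, so we may assume that $\mu$ is isotropic.

Let $A$ be the $n\times N$ matrix with columns $X_i$, so that $K_N=A\B_1^N$, and let $A_J$ consist of the columns indexed by $J$. Triangulating the facets of $K_N$, we dissect it into simplices $\conv\{0,\eps_1X_{i_1},\dots,\eps_nX_{i_n}\}$ with distinct indices and signs $\eps_j$. We call these the \emph{cells} of $K_N$.

\subsection{Log-concave measures}
We use two deep results. The first is the slicing theorem \cite{KL}: every even log-concave probability density $\varphi$ on $\R^k$ satisfies
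\begin{equation}\label{eq:slicing}
c\le\varphi(0)^{1/k}(\det\Cov(\varphi))^{1/(2k)}\le C
\end{equation}
with absolute constants. The second is Letwin's inequality \cite[Theorem 1.2]{Let}: if $X$ is isotropic and log-concave and $M$ is a symmetric matrix, then
\begin{equation}\label{eq:letwin}
\Var\langle MX,X\rangle\le8\|M\|_{\HS}^2.
\end{equation}
Any absolute constant in place of $8$ would serve, so one may instead invoke the solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL}.

Suppose that the probability measures $\nu_t\propto e^{t\phi}\nu_0$ are log-concave, with barycentres $a_t$ and covariance matrices $\Sigma_t$. Then $\dot\Sigma_t=\Cov_{\nu_t}((x-a_t)\otimes(x-a_t),\phi)$. Pairing with a symmetric matrix, and using the Cauchy--Schwarz inequality and \eqref{eq:letwin}, we obtain
\begin{equation}\label{eq:speed}
\|\Sigma_t^{-1/2}\dot\Sigma_t\Sigma_t^{-1/2}\|_{\HS}\le\sqrt{8\Var_{\nu_t}\phi}.
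\end{equation}
Any smooth path of positive definite matrices satisfies \cite[Theorem 6.1.6]{Bha}
\begin{equation}\label{eq:length}
\|\log(\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2})\|_{\HS}\le\int_0^1\|\Sigma_t^{-1/2}\dot\Sigma_t\Sigma_t^{-1/2}\|_{\HS}\dint t.
\end{equation}
The idea of controlling covariances along tilts by thin-shell estimates is due to Eldan and Klartag \cite{EK}.

We also use some standard facts, for which see \cite{BGVV}. An isotropic log-concave density on $\R$ is bounded by $1$. A closed half-space that contains the barycentre of a log-concave measure has measure at least $1/e$ (Gr\"unbaum). If $\nu\propto e^{-V}$ with $\nabla^2V$ positive definite, then $\Var_\nu F\le\bE_\nu\langle(\nabla^2V)^{-1}\nabla F,\nabla F\rangle$ (Brascamp--Lieb). The function $\Lambda$ has an open domain, on which it is smooth with positive definite Hessian. Finally, the $D_t$ are convex bodies, and $\Lambda^*(0)=0$ gives
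\begin{equation}\label{eq:dilate}
D_{at}\subset aD_t\qquad(a\ge1).
\end{equation}

\subsection{Random matrices}
The following is a routine net argument, as in \cite{LPRT}.

\begin{lemma}\label{lem:matrix}
For $0<\eta<1$ there is $C_\eta$ with the following property. In model {\rm(a)}, with $\mu$ isotropic and $1+\eta\le N/n\le1/\eta$, the event $\cG$ that
\[
\sqrt n/C_\eta\le|A_J^T\theta|\le C_\eta\sqrt n\quad\text{whenever }|\theta|=1\text{ and }|J|\ge(1+\eta/2)n
\]
has probability tending to one as $n\to\infty$, uniformly in $\mu$ and $N$.
\end{lemma}
\begin{proof}
By \cite{ALPT}, $\|A\|\le C\sqrt{n/\eta}=:C'\sqrt n$ with probability at least $1-e^{-c\sqrt n}$. For fixed $\theta$ and $J$ the vector $A_J^T\theta$ has density at most $1$, so $\bP(|A_J^T\theta|\le2t\sqrt n)\le(9t)^{|J|}$. Take the union over all $J$ and over a $t/C'$-net of the sphere. The resulting bound $2^N(3C'/t)^n(9t)^{(1+\eta/2)n}$ is at most $e^{-n}$ if $t=t(\eta)$ is small.
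\end{proof}

\subsection{The function $\cL$}
\begin{lemma}\label{lem:L}
The function $\cL$ is continuous and strictly decreasing on $[1,\infty)$, and $\cL(\alpha)\to1/\sqrt{2\pi e}$ as $\alpha\to\infty$.
\end{lemma}
\begin{proof}
Put $x=s^2$, $b=\alpha-1$ and $P=\bP(|g|\le s)$. Then
\[
R=P+\sqrt{2/\pi}\,e^{-x/2}/s=\alpha P/b,\qquad v:=b/x=1+x/3+x^2/15+\cdots,
\]
where the series has positive coefficients. As $s\to0$ we have $b\sim x$ and $R\sim\sqrt{2/\pi}/s$, so $\cL(\alpha)\to\cL(1)$. As $s\to\infty$ we have $R-1=O(1/(\alpha x))$, which gives the limit at infinity.

Next, $W:=s\,\mathrm d\alpha/\mathrm ds=b+x\alpha$. For fixed $\alpha$, the function $\alpha\log R+\log s$ is stationary in $s$ at the solution of \eqref{eq:s}. Hence
\[
\Theta:=\frac{\mathrm d\log\cL}{\mathrm d\alpha}=\frac{x}{(2+x)W}-\frac1{2\alpha}-\frac12\log\frac\alpha b-\log P.
\]
Since $\Theta\to0$ as $s\to\infty$, it is enough to prove that $\mathrm d\Theta/\mathrm ds>0$. We have
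\[
s\frac{\mathrm d\Theta}{\mathrm ds}=\frac{2b^2+b-x\alpha}{2\alpha^2b}-\frac x{(2+x)W}\Big(x+3-\frac4{2+x}-\frac{2b}W\Big).
\]
Multiplying by $2\alpha^2(2+x)^2W^2/b^2$ and expanding gives $T_1-T_2-T_3+T_4$, where
\begin{align*}
T_1&=v(8x+28x^2+16x^3)+32x+9x^2-21x^3-7x^4-x^5,\\
T_2&=(14x+43x^2+18x^3+3x^4)/v,\\
T_3&=(26x+15x^2+3x^3)/v^2,\\
T_4&=\big(4(v-1)(v^2+3v+1)-4x-x^2\big)/v^3.
\end{align*}
Inserting $v\ge1+x/3+x^2/15$ and comparing coefficients, we find
\[
T_1\ge40x+39x^2+\tfrac92x^3,\quad T_2\le14x+39x^2+\tfrac92x^3,\quad T_3\le26x,\quad T_4>0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:univ}}\label{sec:proof}

\subsection{The starting point}
There are four steps.
\begin{itemize}
\item Step 1: the isotropic constant is stable under changes of volume by a factor $e^{o(n)}$.
\item Step 2: $L_{K_N}$ is close to $\cL(N/n)$ if $N/n$ is bounded.
\item Step 3: $L_{K_N}$ is close to $L_{\hD_q}$ if $N/n$ is large.
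\item Step 4: $L_{\hD_q}$ is close to $1/\sqrt{2\pi e}$ if $q/n$ is small.
\end{itemize}
We link the two models by the coupling used in \cite{HPT}. In model (b), let $U_i$ be uniform on $[0,1]$ and independent of everything else. Then the points $U_i^{1/n}X_i$ have law $\mu$, and their symmetric convex hull $\widetilde K_N$ satisfies
\begin{equation}\label{eq:coupling}
\widetilde K_N\subset K_N,\qquad\bP(K_N\not\subset e^\delta\widetilde K_N)\le Ne^{-\delta n}\quad(\delta>0).
\end{equation}

\subsection{Step 1: stability}
For $0<\delta\le1/2$ we write $\bar\delta=\sqrt{\delta\log(1/\delta)}$.

\begin{proposition}\label{prop:stab}
Let $\nu_0,\nu_1$ be even log-concave probability measures on $\R^n$ with $\nu_1\le e^{\delta n}\nu_0$. Then, with an absolute constant $C$,
\[
|\log\det\Cov(\nu_1)-\log\det\Cov(\nu_0)|\le C\bar\delta n.
\]
In particular, if $T\subset T'$ are symmetric convex bodies with $\vol(T')\le e^{\delta n}\vol(T)$, then $|\log(L_T/L_{T'})|\le C\bar\delta$.
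\end{proposition}
\begin{proof}
After a linear map, $\Cov(\nu_1)=\mathrm{diag}(a_i)$ and $\Cov(\nu_0)=\mathrm{diag}(1-a_i)$ with $0<a_i<1$. Let $f_0,f_1$ be the densities of the convolutions of $\nu_0,\nu_1$ with the standard Gaussian measure. The function $\psi(t)=\log\int f_0^{1-t}f_1^t$ is convex and vanishes at $0$ and $1$. Its derivatives there are relative entropies:
\[
\psi'(1)=\int f_1\log\frac{f_1}{f_0}\le\delta n,\qquad-\psi'(0)=\int f_0\log\frac{f_0}{f_1}\le\frac n2.
\]
The second bound follows from the convexity of relative entropy, which bounds it by $\frac12\bE|Y_0-Y_1|^2=n/2$ for independent $Y_i\sim\nu_i$. Therefore
\[
\int_0^1(t+\delta)\psi''(t)\dint t=\psi'(1)+\delta(\psi'(1)-\psi'(0))\le2\delta n,
\]
and the Cauchy--Schwarz inequality gives $\int_0^1\sqrt{\psi''}\le C\bar\delta\sqrt n$. The probability measures proportional to $f_0^{1-t}f_1^t$ are log-concave, and the variance of $\log(f_1/f_0)$ under them is $\psi''(t)$. So \eqref{eq:speed} and \eqref{eq:length} yield
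\[
\frac14\sum_i(2a_i-1)^2\le\sum_i\log^2\frac{1+a_i}{2-a_i}\le C\bar\delta^2n.
\]

We have to bound $|\sum_i\log(a_i/(1-a_i))|$. The indices with $|2a_i-1|\le1/2$ contribute at most $C\sum_i|2a_i-1|\le C\bar\delta n$. There are $k\le C\bar\delta^2n$ other indices. Let $\varphi_0,\varphi_1$ be the marginal densities of $\nu_0,\nu_1$ on these $k$ coordinates, so that $\varphi_1\le e^{\delta n}\varphi_0$. Since $\varphi_1\le\varphi_1(0)$ and $\sqrt{\varphi_0(x)\varphi_0(0)}\le\varphi_0(x/2)$, we have
\[
1=\int\varphi_1\le\sqrt{e^{\delta n}\varphi_1(0)}\int\sqrt{\varphi_0}\le2^k\sqrt{e^{\delta n}\varphi_1(0)/\varphi_0(0)}.
\]
Thus $|\log(\varphi_1(0)/\varphi_0(0))|\le\delta n+k\log4$. By \eqref{eq:slicing}, these indices contribute at most $2\delta n+Ck\le C\bar\delta n$.
\end{proof}

\subsection{Step 2: linearly many points}
In this subsection we work in model (a) with $\mu$ isotropic.

\begin{proposition}\label{prop:linear}
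For $\eps>0$ and $\alpha_0>1$ there are $c>0$ and $n_0$ such that, for $n_0\le n\le N\le\alpha_0n$,
\[
\bP\big(|L_{K_N}-\cL(N/n)|>\eps\big)\le e^{-cn}.
\]
\end{proposition}

We first fix $0<\eta<1$ and assume that $\alpha=N/n\in[1+\eta,1/\eta]$. The gauge of $K_N$ is $\min\{\sum_j|y_j|:Ay=x\}$, and we regularize it. For $0<\kappa<1$ and $0\le\tau\le1$ put
\[
\rho(y)=(1-\tau)\frac{y^2}2+\tau\Big(\sqrt{y^2+\kappa^2}-\kappa+\frac{\kappa y^2}2\Big),\qquad V(x)=\min_{Ay=x}\sum_{j=1}^N\rho(y_j).
\]
Note that $\kappa\le\rho''\le2/\kappa$. Let $Z=\int e^{-V}$ and let $\nu$ be the even probability measure with density $e^{-V}/Z$. The minimizer $y=y(x)$ satisfies
\[
\rho'(y_j)=\langle\nabla V(x),X_j\rangle,\qquad\nabla^2V(x)=\Big(\sum_j\frac{X_j\otimes X_j}{\rho''(y_j)}\Big)^{-1}.
\]
Until the end of the proof of Lemma \ref{lem:cavity}, and in the first part of the proof of Lemma \ref{lem:prob}, constants may depend on $\eta$ and $\kappa$. On the event $\cG$ of Lemma \ref{lem:matrix}, $V$ has bounded third derivatives, which justifies the integrations by parts below. Moreover,
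\begin{equation}\label{eq:hess}
\frac cn\mathrm{Id}\le\nabla^2V\le\frac Cn\mathrm{Id},\qquad cn\,\mathrm{Id}\le\Cov(\nu)\le Cn\,\mathrm{Id},
\end{equation}
where the covariance bounds come from the Cram\'er--Rao and Brascamp--Lieb inequalities. Hence
\[
\sigma^2:=\bE_\nu|\nabla V|^2=\bE_\nu\Delta V\in[c,C].
\]

We shall compare each $y_j$ with a one-dimensional model, which is defined for any parameter $\sigma>0$. Let $h=\sigma g$ and $y=(\rho')^{-1}(h)$, and put
\[
W=e^{-\rho(y)}\Big(1+\frac{\sigma^2}{\rho''(y)}\Big),\qquad R_\rho(\sigma)=\bE W,\qquad\langle F\rangle_\sigma=\frac{\bE[F(y)W]}{R_\rho(\sigma)}.
\]
Thus $\langle\cdot\rangle_\sigma$ has density proportional to $(\rho''+\sigma^2)e^{-\rho-\rho'^2/(2\sigma^2)}$. We have $R_\rho=a+b$, where
\[
a(\sigma)=\bE e^{-\rho(y)},\qquad b(\sigma)=\frac\sigma{\sqrt{2\pi}}\int_\R e^{-\rho-\rho'^2/(2\sigma^2)}.
\]
An integration by parts shows that
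\[
m(\sigma):=\langle y\rho'(y)\rangle_\sigma=\frac b{a+b}.
\]
Since $a$ decreases from $1$ and $b$ increases strictly from $0$ to $\infty$, the function $m$ increases strictly from $0$ to $1$. Let $\sigma_*$ be the solution of $m(\sigma_*)=1/\alpha$. It is continuous in $(\tau,\alpha)$.

The substitution $t=y+\rho'(y)/\sigma^2$ gives
\[
R_\rho(\sigma)=\frac\sigma{\sqrt{2\pi}}\int_\R\exp\Big(-\min_y\Big\{\rho(y)+\frac{\sigma^2(t-y)^2}2\Big\}\Big)\dint t.
\]
The derivative of the minimum in $t$ is $\rho'(y)$, so $\langle t\rho'(y)\rangle_\sigma=1$. Differentiating under the integral, we obtain
\[
\sigma\partial_\sigma\log R_\rho=1-\langle\rho'(y)^2\rangle_\sigma/\sigma^2=m(\sigma),\qquad\partial_\tau\log R_\rho=-\langle\partial_\tau\rho\rangle_\sigma.
\]
Consequently $G(\tau):=\min_\sigma(\alpha\log R_\rho(\sigma)-\log\sigma)$ is attained exactly at $\sigma_*$, and
\begin{equation}\label{eq:G}
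G'(\tau)=-\alpha\langle\partial_\tau\rho\rangle_{\sigma_*}.
\end{equation}
Finally we put $\omega(\sigma)=\langle y^2\rangle_\sigma+m(\sigma)/\sigma^2$.

\begin{lemma}\label{lem:cavity}
Let $\sigma^2=\bE_\nu|\nabla V|^2$. There are random variables $\Delta_j\ge0$ with $\bE[\Delta_j^2\mathbf 1_{\cG}]\le C/n$ such that on $\cG$, for $F(y)=y\rho'(y)$ and for $F=\partial_\tau\rho$,
\[
|\bE_\nu F(y_j)-\langle F\rangle_\sigma|\le C\Delta_j,\qquad|\bE_\nu[y_jx]-\omega(\sigma)X_j|\le C\sqrt n\,\Delta_j.
\]
\end{lemma}
\begin{proof}
Define $V_j,\nu_j,\sigma_j$ like $V,\nu,\sigma$, but with the column $X_j$ removed. Let $\bE_j$ denote integration over $z\sim\nu_j$, and put
\[
u=\nabla V_j(z),\quad H=\nabla^2V_j(z),\quad h=\langle u,X_j\rangle,\quad\chi=\langle HX_j,X_j\rangle.
\]
Let $\cG_j\supset\cG$ be the event that the bounds of Lemma \ref{lem:matrix} hold for $J=\{1,\dots,N\}\setminus\{j\}$. It is independent of $X_j$, and on it \eqref{eq:hess} holds for $V_j$ and $\nu_j$. On $\cG_j$, the Brascamp--Lieb inequality and Bochner's formula give
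\begin{gather*}
\bE_j(|u|^2-\sigma_j^2)^2\le4\bE_j\langle Hu,u\rangle\le C/n,\\
\bE_j(\tr H-|u|^2)^2=\bE_j\|H\|_{\HS}^2+\bE_j\langle Hu,u\rangle\le C/n.
\end{gather*}
By \eqref{eq:letwin}, the mean of $(\chi-\tr H)^2$ with respect to $X_j$ is at most $8\|H\|_{\HS}^2\le C/n$. Therefore
\begin{equation}\label{eq:chi}
\bE\big[\mathbf 1_{\cG_j}\bE_j(\chi-\sigma_j^2)^2\big]\le C/n.
\end{equation}

From now on we work on $\cG$. We have $V(x)=\min_y\{V_j(x-yX_j)+\rho(y)\}$, and the minimum is attained at $y_j(x)$. The point $z=x-y_jX_j$ satisfies $\rho'(y_j)=h(z)$ and $\nabla V(x)=u(z)$. So, with $y=(\rho')^{-1}(h(z))$, the map $z\mapsto x=z+yX_j$ is a diffeomorphism with Jacobian $1+\chi/\rho''(y)$. It follows that, for integrable $\Psi$,
\begin{equation}\label{eq:change}
\bE_\nu\Psi(x)=\frac{\bE_j[\Psi(z+yX_j)\widetilde W]}{\bE_j\widetilde W},\qquad\widetilde W=e^{-\rho(y)}\Big(1+\frac\chi{\rho''(y)}\Big).
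\end{equation}
Here $\chi\le C$, so $\widetilde W\le C$. Also $\bE_jh^2=\bE_j\chi\le C$ and $\rho(y)\le h^2/\kappa$, so $\bE_j\widetilde W\ge c$. Taking $\Psi=|\nabla V|^2$ we get
\[
|\sigma^2-\sigma_j^2|\le C\,\bE_j\big||u|^2-\sigma_j^2\big|\le C/\sqrt n.
\]
In view of \eqref{eq:chi}, $\Delta_j:=(\bE_j(\chi-\sigma^2)^2)^{1/2}$ satisfies $\bE[\Delta_j^2\mathbf 1_\cG]\le C/n$.

Let $\Phi:\R\to\R$ be bounded and continuous. Stein's equation
\[
tS(t)-\sigma^2S'(t)=\Phi(t)-\bE\Phi(\sigma g)
\]
has a solution with $\|S\|_\infty+\|S'\|_\infty\le C\|\Phi\|_\infty$, see \cite[Lemma 2.4]{CGS}. Multiplying the equation by $t$ and integrating against the law of $\sigma g$ shows that $\bE S(\sigma g)=\sigma^{-2}\bE[\sigma g\,\Phi(\sigma g)]$. Integration by parts in the direction $X_j$ gives
\[
\bE_j[hS(h)]=\bE_j[\chi S'(h)],\qquad\bE_j[zhS(h)]=\bE_j[z\chi S'(h)]+\bE_j[S(h)]X_j.
\]
The first identity implies
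\begin{equation}\label{eq:stein1}
|\bE_j\Phi(h)-\bE\Phi(\sigma g)|=|\bE_j[(\chi-\sigma^2)S'(h)]|\le C\|\Phi\|_\infty\Delta_j.
\end{equation}
The second one, with $\bE_jz=0$, gives $\bE_j[z\Phi(h)]=\bE_j[z(\chi-\sigma^2)S'(h)]+\bE_j[S(h)]X_j$. By \eqref{eq:hess}, $|\bE_j[z\zeta]|\le C\sqrt n\,(\bE_j\zeta^2)^{1/2}$ for every scalar function $\zeta$, and $|X_j|\le C\sqrt n$. Applying \eqref{eq:stein1} to $S$, we conclude that
\begin{equation}\label{eq:stein2}
\big|\bE_j[z\Phi(h)]-\sigma^{-2}\bE[\sigma g\,\Phi(\sigma g)]X_j\big|\le C\|\Phi\|_\infty\sqrt n\,\Delta_j.
\end{equation}

Now use \eqref{eq:change} with $\Psi=F(y_j)$ and with $\Psi=y_jx=y^2X_j+yz$. Since $|\widetilde W-W|\le Ce^{-\rho(y)}|\chi-\sigma^2|$, we may replace $\widetilde W$ by $W$ at the cost of errors of the asserted size. The functions $W$, $F(y)W$, $y^2W$ and $yW$ are bounded functions of $h$. The lemma follows by applying \eqref{eq:stein1} to the first three and \eqref{eq:stein2} to the last.
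\end{proof}

\begin{lemma}\label{lem:prob}
As $n\to\infty$, $L_{K_N}-\cL(\alpha)\to0$ in probability, uniformly in $\mu$ and in $\alpha\in[1+\eta,1/\eta]$.
\end{lemma}
\begin{proof}
We keep $\kappa$ fixed at first and work on $\cG$. Let $\Delta=(\frac1N\sum_j\Delta_j^2)^{1/2}$. Since
\[
\sum_j\bE_\nu[y_j\rho'(y_j)]=\bE_\nu\langle\nabla V,x\rangle=n,
\]
Lemma \ref{lem:cavity} gives $|m(\sigma)-1/\alpha|\le C\Delta$. The parameters $(\sigma,\tau,\alpha)$ range over a compact set and $m$ is strictly increasing, so $\sigma-\sigma_*\to0$ in probability. Here and below, all convergence is uniform in $\tau$, $\alpha$ and $\mu$.

Next, $\partial_\tau\log Z=-\sum_j\bE_\nu[\partial_\tau\rho(y_j)]$. By Lemma \ref{lem:cavity} and \eqref{eq:G},
\[
\bE\Big[\mathbf 1_\cG\,\Big|\frac1n\partial_\tau\log Z-G'(\tau)\Big|\Big]\to0.
\]
At $\tau=0$ the measure $\nu$ is Gaussian, $Z=(2\pi)^{n/2}\det(AA^T)^{1/2}$ and $R_\rho(\sigma)=\sqrt{1+\sigma^2}$. The latter gives $e^{2G(0)}=\alpha^\alpha/(\alpha-1)^{\alpha-1}$. Integrating over $\tau$, we find that at $\tau=1$
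\begin{equation}\label{eq:Z}
\frac1n\log Z=\frac1{2n}\log\det(2\pi AA^T)+G(1)-G(0)+o(1)
\end{equation}
in probability. We fix $\tau=1$ from now on. As $\Cov(\nu)=\sum_jX_j\otimes\bE_\nu[y_jx]$, Lemma \ref{lem:cavity} also shows that
\[
\|\Cov(\nu)-\omega(\sigma)AA^T\|_{\HS}\le C\|A\|\sqrt{nN}\,\Delta\le Cn^{3/2}\Delta.
\]
Both matrices are at least $cn\,\mathrm{Id}$, so their log-determinants differ by at most $Cn\Delta$. On combining this with \eqref{eq:Z}, the determinant of $AA^T$ cancels, and in probability
\begin{equation}\label{eq:kappa}
\frac{(\det\Cov(\nu))^{1/(2n)}}{Z^{1/n}}=\sqrt{\frac{\omega(\sigma_*)}{2\pi}}\;e^{G(0)-G(1)}+o(1).
\end{equation}

Let $\kappa\to0$ in the deterministic expression on the right. Then $\rho(y)\to|y|$ and $\rho'(y)\to\operatorname{sign}y$. Moreover, $(\rho')^{-1}(h)$ tends to $0$ for $|h|<1$ and to $\pm\infty$ for $|h|>1$. By dominated convergence, locally uniformly in $s=1/\sigma$,
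\[
a\to\bP(|g|\le s),\qquad b\to\sqrt{2/\pi}\,e^{-s^2/2}/s,\qquad\langle y^2\rangle_\sigma-2m(\sigma)\to0.
\]
In the limit, the equation $m=1/\alpha$ becomes \eqref{eq:s}. Hence $\omega(\sigma_*)\to(2+s^2)/\alpha$ and $e^{G(1)}\to sR^\alpha$, with $s$ and $R$ as in \eqref{eq:s}. So the main term in \eqref{eq:kappa} tends to $e\cL(\alpha)$, uniformly in $\alpha$.

It remains to remove the regularization. Let $\nu^0$ have density $e^{-\|x\|_{K_N}}/Z^0$, where $Z^0=n!\,\vol(K_N)$. Then $\Cov(\nu^0)=(n+1)(n+2)\Cov(K_N)$, so
\[
L_{K_N}=(e^{-1}+o(1))\,(\det\Cov(\nu^0))^{1/(2n)}(Z^0)^{-1/n}.
\]
Since $\rho(y)\ge|y|-\kappa$, we have $V\ge\|\cdot\|_{K_N}-\kappa N$. On the cone over a cell write $x=\sum_{k=1}^nt_k\eps_kX_{i_k}$. Then $\|x\|_{K_N}=\sum_kt_k$ and $V(x)\le\|x\|_{K_N}+\frac\kappa2\sum_kt_k^2$. Under $\nu^0$, conditioned on this cone, the $t_k$ are independent standard exponential variables. Jensen's inequality therefore gives $Z\ge e^{-\kappa n}Z^0$. Altogether,
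\[
|\log(Z/Z^0)|\le\kappa N,\qquad\nu\le e^{2\kappa N}\nu^0.
\]
By Proposition \ref{prop:stab}, replacing $(\nu,Z)$ by $(\nu^0,Z^0)$ changes the left side of \eqref{eq:kappa} by a factor that tends to one as $\kappa\to0$, uniformly in $n$. We conclude by letting first $n\to\infty$ and then $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $\delta>0$ be small in terms of $\eps$. Choose $\eta\in(0,1/\alpha_0)$ so small that $\binom Nn\le e^{\delta n}$ and $|\cL(N/n)-\cL(1)|\le\delta$ whenever $n\le N\le(1+\eta)n$.

\emph{The case $N\le(1+\eta)n$.} The polytope $K_n\subset K_N$ is a linear image of $\B_1^n$, and
\[
L_{\B_1^n}=\frac{(n!)^{1/n}}{\sqrt{2(n+1)(n+2)}}\to\cL(1).
\]
With $A_0=A_{\{1,\dots,n\}}$, the dissection into cells gives
\[
\frac{\vol(K_N)}{\vol(K_n)}\le\frac1{|\det A_0|}\sum_{|J|=n}|\det A_J|,\qquad\bE(\det A_J)^2=n!.
\]
Further, $|\det A_0|$ is the product of the distances of the columns from the span of their predecessors. Conditionally on those predecessors, each distance is the length of an isotropic log-concave vector $Y\in\R^k$, where $k=n,\dots,1$. By convexity and the bound on one-dimensional densities,
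\[
\bE(|Y|/\sqrt k)^{-3/4}\le\bE\Big(\frac1k\sum_i|Y_i|\Big)^{-3/4}\le\max_i\bE|Y_i|^{-3/4}\le C.
\]
By \eqref{eq:letwin}, $|Y|/\sqrt k\to1$ in probability as $k\to\infty$. Thus $\bE(|Y|/\sqrt k)^{-1/2}\to1$ uniformly, and $\bE|\det A_0|^{-1/2}\le e^{o(n)}(n!)^{-1/4}$. Two applications of Markov's inequality show that $\vol(K_N)\le e^{3\delta n}\vol(K_n)$, except with probability $e^{-\delta n/2+o(n)}$. Now apply Proposition \ref{prop:stab}.

\emph{The case $N\ge(1+\eta)n$.} We only have to improve the probability in Lemma \ref{lem:prob}. Let $K_J=\conv\{\pm X_j:j\in J\}$ and $r=\sqrt\eta/C_\eta$. On $\cG$ we have $K_J\supset r\B_2^n$ whenever $|J|\ge(1+\eta/2)n$.

Let $T\supset r\B_2^n$ be a symmetric polytope and let $X\sim\mu$. The set $\conv(T\cup\{\pm X\})\setminus T$ is covered by pyramids with apex $\pm X$ over the visible facets $F$, at most one for each facet. Their heights are at most $|\langle X,u_F\rangle|$, where $u_F$ is the unit normal. Hence
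\[
\bE\,\vol(\conv(T\cup\{\pm X\}))\le\vol(T)+\tfrac1n\mathrm{vol}_{n-1}(\partial T)\le(1+1/r)\vol(T).
\]
Choose $\vartheta=\vartheta(\delta,\eta)>0$ so small that
\[
(1-\vartheta)N\ge(1+\eta/2)n,\qquad\sum_{k\le\vartheta N}\binom Nk(1+1/r)^k\le e^{\delta n/2}.
\]
Let $\mathcal E$ be the event that $\vol(K_N)\le e^{\delta n}\vol(K_J)$ for all $J$ with $|J|\ge(1-\vartheta)N$ and $K_J\supset r\B_2^n$. Adding the missing points one at a time, and using Markov's inequality and a union bound, we get $\bP(\mathcal E)\ge1-e^{-\delta n/2}$.

By Lemma \ref{lem:prob}, the event $\mathcal F=\cG\cap\mathcal E\cap\{|L_{K_N}-\cL(\alpha)|\le\delta\}$ has probability at least $1/2$ for large $n$. We apply the bounded differences inequality \cite{McD} to the Hamming distance from $\mathcal F$. With probability at least $1-2e^{-\vartheta^2N/2}$, the sample agrees with some sample in $\mathcal F$ on a set $J$ of at least $(1-\vartheta)N$ indices. If it also belongs to $\mathcal E$, then both polytopes contain $K_J$ and have volume at most $e^{\delta n}\vol(K_J)$. Proposition \ref{prop:stab}, used twice, gives $|L_{K_N}-\cL(\alpha)|\le C\bar\delta$.
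\end{proof}

\subsection{Step 3: superlinearly many points}

\begin{proposition}\label{prop:super}
For $\eps>0$ there are $c>0$, $q_0$ and $n_0$ such that in both models, if $n\ge n_0$ and $q\ge q_0$, then
\[
\bP\big(|L_{K_N}-L_{\hD_q}|>\eps\big)\le e^{-cnq}.
\]
\end{proposition}
\begin{proof}
Fix a small $\delta>0$, and let $q$ and $n$ be large in terms of $\delta$. By Proposition \ref{prop:stab}, it suffices to prove that, with the stated probability,
\begin{equation}\label{eq:sandwich}
(1-3\delta)\hD_q\subset K_N,\qquad\vol(K_N)\le e^{C\delta\log(1/\delta)n}\,\vol(\hD_q).
\end{equation}

\emph{The inclusion.} This part is known in substance. It combines the $\eps$-net theorem, as in \cite{Nas,HLO}, with the depth estimate of Brazitikos and Chasapis \cite{BC}. We give the short argument. By \eqref{eq:coupling} we may work in model (a). Put $\varrho=e^{-(1-\delta)q}$. By the $\eps$-net theorem in the form of \cite{BEHW}, the probability that some half-space of measure at least $\varrho$ contains no $X_i$ is at most
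\[
2\Big(\frac{2eN}{n+1}\Big)^{n+1}2^{-\varrho N/2}\le2e^{(n+1)(q+1)}2^{-ne^{\delta q}/4}\le e^{-nq}.
\]
Assume that there is no such half-space. Given $\theta\neq0$, let $Y=\langle X_1,\theta\rangle$ and $Q(t)=\bP(Y\ge t)$, and define $z$ by $Q(z)=\varrho$. Then $h_{K_N}(\theta)\ge z$. Since $Q$ is log-concave, there is $\lambda>0$ with $Q(t)\le\varrho e^{-\lambda(t-z)}$ for all $t$. Since $Q(Y)$ is uniform on $[0,1]$,
\[
\bE e^{(1-\delta)\lambda(Y-z)}\le\varrho^{1-\delta}\,\bE\,Q(Y)^{-(1-\delta)}=\varrho^{1-\delta}/\delta.
\]
So every $x$ with $\langle x,\theta\rangle\ge z$ has $\Lambda^*(x)\ge(1-\delta)^2q+\log\delta>(1-3\delta)q$. Hence $D_{(1-3\delta)q}\subset K_N$. The inclusion in \eqref{eq:sandwich} follows from \eqref{eq:dilate} and the symmetry of $K_N$.

\emph{The volume.} Let $T=(1+1/n)\hD_q$. We claim that in both models
\begin{equation}\label{eq:tail}
\bP\big(\langle X_1,\theta\rangle\ge t\,h_T(\theta)\big)\le e^{-tq}\qquad(t>1,\ \theta\ne0).
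\end{equation}
Let $\mathcal S$ be this event, and assume that it has positive probability. Let $X'=X_1$ in model (a) and $X'=U_1^{1/n}X_1$ in model (b), so that $X'\sim\mu$. Put $x=\bE[X'\mid\mathcal S]$. Jensen's inequality gives $\Lambda(\xi)\ge\langle\xi,x\rangle+\log\bP(\mathcal S)$ for all $\xi$, that is, $\bP(\mathcal S)\le e^{-\Lambda^*(x)}$. As $\bE U_1^{1/n}=n/(n+1)$, we have $\langle x,\theta\rangle\ge t\,h_{\hD_q}(\theta)$. So $\Lambda^*(x)\ge tq$ by \eqref{eq:dilate}, which proves \eqref{eq:tail}.

Let $k=\lceil\delta n\rceil$ and $K'=A(\B_1^N\cap k^{-1}\B_\infty^N)$. Fix $\theta\in\partial T^\circ$ and put $\zeta_i=(|\langle X_i,\theta\rangle|-1)_+$. Then $h_{K'}(\theta)\le1+\frac1k\sum_i\zeta_i$. By \eqref{eq:tail}, $\bE e^{q\zeta_i/2}\le1+2e^{-q}=1+n/N$. Thus
\[
\bP\big(h_{K'}(\theta)>1+\delta\big)\le e^{n-\delta kq/2}.
\]
Take a union bound over a $\delta$-net of $\partial T^\circ$ in the norm $h_T$, with at most $(3/\delta)^n$ points. It shows that $K'\subset\frac{1+\delta}{1-\delta}T$, except with probability $e^{-\delta^2nq/4}$.

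Finally, consider the simplex $\{t\in(0,\infty)^n:\sum_it_i\le1\}$. Each of its points can be written as $\ell/k+t'$, where $t'$ lies in the simplex, $t'_i\le1/k$ for all $i$, and $\ell$ is a non-negative integer vector with $\sum_i\ell_i\le k-1$. So, up to a null set, each cell of $K_N$ is covered by $\binom{n+k-1}{k-1}$ translates of its intersection with $K'$. Summing over the cells,
\[
\vol(K_N)\le\binom{n+k-1}{k-1}\vol(K')\le(2e/\delta)^{\delta n}\vol(K').
\]
This completes the proof of \eqref{eq:sandwich}.
\end{proof}

\subsection{Step 4: the level sets of the Cram\'er transform}

\begin{proposition}\label{prop:ball}
If $n\to\infty$ and $0<q=o(n)$, then $L_{\hD_q}\to1/\sqrt{2\pi e}$, uniformly in $\mu$.
\end{proposition}

Let $\mu$ be isotropic. We use Minty's parametrization of the graph of $\nabla\Lambda$. For $w\in\R^n$, let $\xi(w)$ attain the minimum
\[
M(w)=\min_\xi\big\{\Lambda(\xi)+|w-\xi|^2/2\big\},
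\]
and put $x(w)=w-\xi(w)=\nabla\Lambda(\xi(w))=\nabla M(w)$. The maps $\xi$ and $x$ are smooth and injective, and they vanish at $0$.

\begin{lemma}\label{lem:minty}
The Jacobians of $\xi$ and $x$ at $w$ are at least $2^{-n}e^{-\sqrt{2n}|w|}$. If $w$ is a centred Gaussian vector with covariance $\frac{8q}n\mathrm{Id}$ and $q=o(n)$, then, in probability,
\[
|x-w/2|=|\xi-w/2|=o(\sqrt q),\qquad\Lambda(\xi)=q+o(q),\qquad\Lambda^*(x)=q+o(q).
\]
\end{lemma}
\begin{proof}
The matrix $\Sigma=\nabla^2\Lambda(\xi(w))$ is the covariance of the tilt of $\mu$ by $\xi(w)$. The derivatives of our maps are $\xi'=(\mathrm{Id}+\Sigma)^{-1}$ and $x'=\Sigma(\mathrm{Id}+\Sigma)^{-1}$. Moving $w$ in a unit direction $\theta$ tilts the measure by the linear function $\langle(\mathrm{Id}+\Sigma)^{-1}\theta,\cdot\rangle$, whose variance is at most $1/4$. So \eqref{eq:speed} gives $\|\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}\|_{\HS}\le\sqrt2$. Together with \eqref{eq:length} this yields
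\[
\|\log\Sigma\|_{\HS}\le\sqrt2|w|,\qquad\|x'-\mathrm{Id}/2\|_{\HS}\le|w|/2,\qquad|\nabla\tr x'|\le\sqrt n.
\]
The Jacobian bounds follow, since $2/(1+t)$ and $2t/(1+t)$ are at least $e^{-|\log t|}$.

Let $0\le t\le1$. The componentwise Laplacian of $x$ is $\nabla\tr x'$, so the heat equation gives $|\bE x(tw)|\le4q/\sqrt n$. By the Gaussian Poincar\'e inequality,
\[
\bE|x(tw)-tw/2|^2\le\frac{16q^2}n+\frac{8q}n\cdot\frac{\bE|w|^2}4=\frac{32q^2}n=o(q).
\]
Since $|w|^2=8q+o(q)$ in probability, we obtain
\[
M(w)=\int_0^1\langle x(tw),w\rangle\dint t=2q+o(q).
\]
Also $|x|^2$ and $\langle x,\xi\rangle$ equal $2q+o(q)$. It remains to note that $\Lambda(\xi)=M(w)-|x|^2/2$ and $\Lambda^*(x)=\langle x,\xi\rangle-\Lambda(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Let $B=\sqrt{2q}\,\B_2^n$ and $T=\{\xi:\Lambda(\xi)\le q,\ \Lambda(-\xi)\le q\}$. Let $w$ be as in Lemma \ref{lem:minty}. By that lemma and \eqref{eq:dilate}, $x(w)\in(1+o(1))(D_q\cap B)$ with probability tending to one.

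To treat $T$, let $X,X'\sim\mu$ be independent. Apply the lemma to the isotropic vector $(X-X')/\sqrt2$, with $2q$ and $\sqrt2w$ in place of $q$ and $w$, and divide the resulting map $\xi$ by $\sqrt2$. This gives an injective map $\zeta(w)$ with Jacobian at least $2^{-n}e^{-2\sqrt n|w|}$ such that, in probability,
\[
|\zeta-w/2|=o(\sqrt q),\qquad\Lambda(\zeta)+\Lambda(-\zeta)=2q+o(q).
\]
On the other hand,
\[
\Lambda(\pm\zeta)\ge\langle\pm\zeta,x(\pm w)\rangle-\Lambda^*(x(\pm w))=q+o(q).
\]
So both $\Lambda(\zeta)$ and $\Lambda(-\zeta)$ equal $q+o(q)$, and $\zeta(w)\in(1+o(1))T$ by convexity.

The set of $w$ for which both memberships hold and $|w|^2=8q+o(q)$ has Gaussian measure at least $1/2$. Its volume is therefore at least $(16\pi eq/n)^{n/2}e^{-o(n)}=2^ne^{-o(n)}\vol(B)$. On this set both Jacobians are at least $2^{-n}e^{-o(n)}$. Thus
\[
\vol(\hD_q\cap B)\ge e^{-o(n)}\vol(B),\qquad\vol(T)\ge e^{-o(n)}\vol(B).
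\]
Young's inequality gives $\hD_q\subset2qT^\circ$, and Santal\'o's inequality then shows that $\vol(\hD_q)\le e^{o(n)}\vol(B)$. Applying Proposition \ref{prop:stab} to the inclusions $\hD_q\cap B\subset\hD_q$ and $\hD_q\cap B\subset B$, we get $L_{\hD_q}=(1+o(1))L_B$.
\end{proof}

\subsection{Completion of the proof}
Fix $\eps>0$, and recall from \eqref{eq:slicing} that all isotropic constants involved are bounded. By Lemma \ref{lem:L}, $\sqrt{2\pi e}\,\cL(N/n)\to1$ as $q\to\infty$. So Proposition \ref{prop:super} proves Theorem \ref{thm:main} for $q\ge q_0(\eps)$.

If $q\le q_0$, then $N/n$ is bounded and $\sqrt{2\pi e}\,L_{\hD_q}\to1$ by Proposition \ref{prop:ball}. In model (a) the theorem now follows from Proposition \ref{prop:linear}. Model (b) reduces to model (a) by \eqref{eq:coupling} and Proposition \ref{prop:stab}.

If $N\le e^{cn}$, then $q\le cn$. Hence Theorem \ref{thm:univ} follows from Theorem \ref{thm:main}, Proposition \ref{prop:ball} and Lemma \ref{lem:L}.\hfill$\Box$

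\section{Proof of Theorem \ref{thm:lp}}\label{sec:lp}

Let $\mu$ be uniform on $K=(n/p)^{1/p}\B_p^n$. If $p=\infty$, we take $K=[-1,1]^n$ and read $|t|^p=0$ on $[-1,1]$. With $c_p=2\Gamma(1+1/p)$, Stirling's formula gives
\[
\vol(K)=e^{n\ent(f)+o(n)},\qquad\ent(f)=\log c_p+1/p.
\]
Here $\hD_q=D_q$ and $q/n\to\gamma$. By Theorem \ref{thm:main} and Lemma \ref{lem:L}, it suffices to find the limit of $L_{D_q}$.

Fix $\beta>0$, and put $Y=Y_\beta$ and $r=(1+1/\beta)^{-1/p}$. Integration by parts gives $\bE[YI'(Y)]=1/\beta$, so $0\le\bE I(Y)\le1/\beta$ by convexity. In particular, the continuous function $\gamma_p$ tends to $0$ as $\beta\to\infty$.

\subsection{A lower bound for the volume}
We claim that
\begin{equation}\label{eq:lplower}
\vol(D_q)\ge e^{n\ent(rY)-o(n)}\qquad\text{whenever }\gamma\ge\gamma_p(\beta).
\end{equation}
Given $Y$, let $Z$ have the density $f_Y(z)=f(z)e^{I'(Y)(z-Y)+I(Y)}$. This is the exponential tilt of $f$ with mean $Y$. Its relative entropy with respect to $f$ is $I(Y)$. For $p<\infty$, integration by parts gives $p\,\bE[|Z|^p\mid Y]=1+YI'(Y)$. Therefore
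\[
\bE|rZ|^p=\frac1p,\qquad\bE\log\frac{f_Y(Z)}r=\gamma_p(\beta)-\ent(f),
\]
and these identities also hold for $p=\infty$.

Let the vectors $\mathbf Y,\mathbf Z\in\R^n$ be formed from $n$ independent copies of the pair $(Y,Z)$. Let $\delta>0$ be small and put $r'=(1-\delta)r$. By the law of large numbers, with probability tending to one, $r'\mathbf Z$ lies in $K$ and its conditional density given $\mathbf Y$, evaluated at $r'\mathbf Z$, is at most $e^{n(\gamma_p(\beta)+2\delta)}/\vol(K)$. So, for $\mathbf Y$ in a set of probability tending to one, this event has conditional probability at least $9/10$.

The conditional law of $r'\mathbf Z$ is log-concave with barycentre $r'\mathbf Y$. For such $\mathbf Y$, Gr\"unbaum's inequality shows that every closed half-space $H$ containing $r'\mathbf Y$ satisfies
\[
\mu(H)\ge(1/e-1/10)\,e^{-n(\gamma_p(\beta)+2\delta)}.
\]
For large $n$, Markov's inequality now gives $\Lambda^*(r'\mathbf Y)\le n(\gamma_p(\beta)+3\delta)$, and so $r'\mathbf Y\in(1+4\delta/\gamma)D_q$ by \eqref{eq:dilate}. By the law of large numbers for the log-density, a set that contains $r\mathbf Y$ with probability at least $1/2$ has volume at least $e^{n\ent(rY)-o(n)}$. Letting $\delta\to0$ proves \eqref{eq:lplower}.

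\subsection{Completion of the proof}
Suppose first that $\gamma=\gamma_p(\beta)$. On $K$ we have $\sum_i|x_i/r|^p\le\frac np(1+1/\beta)$, and $\log r+\frac1{p\beta}=\bE I(Y)-\gamma$. So the density of $\mu$ is at most
\[
e^{n(\bE I(Y)-\gamma)+o(n)}\prod_{i=1}^n\frac{f(x_i/r)}r.
\]
Passing to Cram\'er transforms, we get $\Lambda^*(x)\ge\sum_iI(x_i/r)-n(\bE I(Y)-\gamma)-o(n)$. Hence $\sum_iI(x_i/r)\le n\bE I(Y)+o(n)$ on $D_q$. In other words, the density of $r\mathbf Y$ is at least $e^{-n\ent(rY)-o(n)}$ on $D_q$.

Together with \eqref{eq:lplower}, this shows that $\vol(D_q)=e^{n\ent(rY)+o(n)}$, and that the uniform distribution on $D_q$ is at most $e^{o(n)}$ times the law of $r\mathbf Y$. Proposition \ref{prop:stab} gives $(\det\Cov(D_q))^{1/n}\to r^2\bE Y^2$. Thus $L_{D_q}\to\lambda_p(\beta)$.

If $\gamma$ is not a value of $\gamma_p$, then $\gamma>\gamma_p(\beta)$ for all $\beta>0$, and \eqref{eq:lplower} holds for every $\beta$. We let $\beta\to0$. For $p<\infty$ we have $I(t)\sim|t|^p$ as $|t|\to\infty$, and hence $\beta I(t/r)\to|t|^p$. For $p=\infty$ we have $\beta I\to0$ on $(-1,1)$. In both cases $\ent(rY_\beta)\to\ent(f)$ by dominated convergence. Since $D_q\subset K$, it follows that $\vol(D_q)=e^{n\ent(f)+o(n)}$. The product density $\prod_if(x_i)$ is at least $e^{-n\ent(f)}$ on $K$. So Proposition \ref{prop:stab} applies as before and gives $L_{D_q}\to\lambda_p(0)$.\hfill$\Box$

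\end{document}
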